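\documentclass[11pt]{article}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\bf Knowing the Distribution Matters in Online Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Online bipartite matching has three standard stochastic input
  models.  Keywords may be drawn independently from a known
  distribution, drawn independently from an unknown distribution, or
  chosen by an adversary and presented in random order.  The optimal
  competitive ratio in the first model was recently shown to be
  $1-e^{1-e}\approx 0.8206$.  The same number has been the best
  impossibility bound in the other two, and it has been open whether
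  they are any harder.

  We show that they are.  When the distribution is unknown, no
  randomized online algorithm has a competitive ratio of $0.8185$,
  even if it is told the distribution up to a renaming of the bidders.
  The same bound follows for random-order arrivals.  The separation
  persists when the algorithm receives a small linear number of
  samples in advance.  Our construction hides bidders who are almost
  never wanted among bidders who will be wanted later, and limits the
  rate at which the input reveals which are which.
\end{abstract}

\section{Introduction}

A search engine must assign each arriving keyword to an interested
advertiser before it sees the rest of the day's traffic.  The basic
model of this task is online bipartite matching, for which Karp,
Vazirani and Vazirani~\cite{KVV90} determined the optimal competitive
ratio, $1-1/e$, against adversarial inputs.  Since real traffic is not
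adversarial, much of the later work has concerned stochastic inputs.
(See~\cite{Mehta13,HTW24} for surveys.)

Three models have become standard.  In the {\em known i.i.d.}\ model,
the keywords are independent draws from a distribution that is given
to the algorithm.  In the {\em unknown i.i.d.}\ model, the
distribution is withheld.  In the {\em random-order} model, an
adversary chooses the keywords, and they arrive in a uniformly random
order.  Each model is at least as hard as the one before it.  The
first is now understood: Chierichetti, Giacchini, Panconesi and
Vattani~\cite{CGPV25} proved that no algorithm beats
\[
  \gamma = 1-e^{1-e} = 0.82062\ldots,
\]
and D\"utting, Feldman and Molina~\cite{DFM26} gave an algorithm that
attains $\gamma$.

This leaves a basic question.  Does a forecast of the traffic improve
the best possible guarantee, or can $\gamma$ be attained without one?
There is some reason to expect the latter.  An algorithm can learn
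coarse statistics from a short prefix of the input, and the instance
that is extremal for the known model is so symmetric that a forecast
is of no use on it.  To our knowledge, every impossibility bound below
$5/6$ for the unknown i.i.d.\ and random-order models has been
inherited from the known model, and so could not separate them from
it.

\subsection{Our Results}

We settle the question by showing that a forecast helps.  Our main
result is that no online algorithm is $0.8185$-competitive in the
unknown i.i.d.\ model (Section~\ref{sec:separation}).  This holds for
randomized algorithms with unlimited computation, and even when the
only thing withheld is the naming of the bidders.  The bound carries
over to the random-order model, where it also improves on $\gamma$.
Together with the algorithm of~\cite{DFM26}, it shows that both models
are {\em strictly harder} than the known i.i.d.\ model.  We also show
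that an algorithm facing $m$ keywords cannot be $0.82$-competitive
even if it is first given $m/25$ samples from the distribution.  Thus
a linear number of samples is necessary to approach $\gamma$.

Our construction resembles the lower bound of Azar, Birnbaum, Karlin and
Nguyen for online Second-Price Matching~\cite[Theorem~7]{ABKN08}.
There, each keyword offers two bidders, and a hidden coin decides
which of them the next keyword will need.  The offline optimum uses
the other one, while the online algorithm has to guess.  Their
adversary controls the order of arrival, and so can reveal each coin
just after the algorithm commits.  With i.i.d.\ arrivals we have no
such control, and evidence about a bidder may well come before the
decision.  We therefore put the hidden choice into the distribution
itself, and make the evidence accumulate slowly.

We begin with the extremal instance for the known model, in which a
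keyword has $k$ random neighbors with probability $1/(k(k-1))$, for
$k\ge2$.  To it we add {\em dormant} bidders, whom none of these
keywords wants, and equally many {\em broad} keywords, which are
adjacent to everyone (Section~\ref{sec:instance}).  Each such pair
adds one to the offline optimum.  If the online algorithm gives a
broad keyword to an ordinary bidder instead, it may block a later
keyword, and its average net gain turns out to be only about $0.62$.
Since $0.62<\gamma$, the added pairs lower the ratio, provided that
the dormant bidders are hard to find.

In the instance just described they are easy to find.  The expected
degree $\sum_k 1/(k-1)$ of an ordinary bidder diverges, so ordinary
bidders reveal themselves almost at once.  We fix this by turning
every keyword with more than $50$ neighbors into a broad keyword.
Such a keyword is hardly ever blocked in either form, but in the new
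form it reveals nothing.  Enough ordinary bidders then remain unseen,
for long enough, to conceal the dormant ones.  A potential function
turns this intuition into a bound on all algorithms
(Section~\ref{sec:online}).

\subsection{Related Work}

The known i.i.d.\ model was introduced by Feldman, Mehta, Mirrokni and
Muthukrishnan~\cite{FMMM09}, who showed that $1-1/e$ can be beaten in
it.  A sequence of improvements,
including~\cite{MOS12,JL14,HSY22}, ended with the optimal algorithm
of~\cite{DFM26}.  On the negative side, Manshadi, Oveis Gharan and
Saberi~\cite{MOS12} proved a bound of $0.823$, which stood until the
bound $\gamma$ of~\cite{CGPV25}.

For random-order arrivals, Goel and Mehta~\cite{GM08} showed that the
greedy algorithm achieves $1-1/e$ and that no algorithm beats $5/6$.
Karande, Mehta and Tripathi~\cite{KMT11} and Mahdian and
Yan~\cite{MY11} showed that the Ranking algorithm of~\cite{KVV90}
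beats $1-1/e$ in this model, and hence in the unknown i.i.d.\ model.
Its random-order ratio is at least $0.696$~\cite{MY11} and at most
$0.727$~\cite{KMT11}.  The last bound applies only to Ranking.

The work closest to ours is~\cite{CGPV25}.  Our base instance is
theirs, and if we removed the dormant bidders and the cutoff on the
degrees, our argument would return their constant.  The degree law
$1/(k(k-1))$ is essentially Luby's soliton distribution~\cite{Luby02},
and we bound the offline optimum by the standard analysis of peeling
in random hypergraphs~\cite{LMS98,Molloy05}.  Panigrahi and
Zhang~\cite{PZ26} also perturb a tight instance and analyze it with a
potential function, in their case for budgeted allocation under
adversarial arrivals.  What is new here is the use of concealed
dormant bidders, together with the cutoff that conceals them.

\section{Model and Notation}\label{sec:model}

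An input consists of a set $V$ of bidders and a sequence of $m$
keywords, each described by its set of neighbors in $V$.  The
algorithm knows $V$ and $m$.  When a keyword arrives, the algorithm
either matches it irrevocably to an unmatched neighbor or discards it.
We write $\ALG$ for the number of matches made and $\OPT$ for the size
of a maximum matching in the realized graph.

In the two i.i.d.\ models, the neighborhoods are drawn independently
from a distribution $\mathcal D$ on subsets of $V$.  In the
random-order model, they are a uniformly random permutation of a fixed
list.  An algorithm is {\em $\alpha$-competitive} if
$\E(\ALG)\ge\alpha\,\E(\OPT)$ for every distribution or list, so
ratios are at most $1$.  An algorithm for the unknown i.i.d.\ model
{\em has $s$ samples} if it sees $s$ further independent draws from
$\mathcal D$ before the first keyword arrives.  Samples cannot be
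matched.

The following observation relates the two harder models.

\begin{lemma}[Karande, Mehta and Tripathi~\cite{KMT11}]\label{lem:reduction}
  An algorithm that is $\alpha$-competitive in the random-order model
  is $\alpha$-competitive in the unknown i.i.d.\ model.
\end{lemma}
\begin{proof}
  Condition on the multiset of neighborhoods drawn.  This fixes
  $\OPT$ and leaves the order uniformly random.  Apply the guarantee
  and take expectations.
\end{proof}

We use the next result only to deduce the separation in
Corollary~\ref{cor:separation}.  Our impossibility bounds do not
depend on it.

\begin{theorem}[D\"utting, Feldman and Molina~\cite{DFM26}]\label{thm:known}
  In the known i.i.d.\ model with $m$ keywords, there is an online
  algorithm with competitive ratio at least $\gamma-O(1/\sqrt m)$.
\end{theorem}

Throughout the paper we fix the constants
\[
  K=50,\qquad \eps=\frac1{20},\qquad c=\eps+\frac1K=0.07,\qquad
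  \lambda=4.48 ,
\]
and we write
\[
  a_k=\frac1{k(k-1)},\qquad G(x)=\sum_{k=2}^K a_kx^k .
\]
Note that $G(1)=1-1/K$ and $G'(x)=\sum_{j=1}^{K-1}x^j/j$.  In
particular, $G'(1)=4.4792\ldots<\lambda$.  Asymptotic notation refers
to $m\to\infty$, and all error terms are uniform over algorithms and
time steps.

\section{The Hard Instance}\label{sec:instance}

In this section, we define a random distribution on keywords and show
that the graph drawn from it has a nearly perfect matching.  Let $n$
be a multiple of $20$, and let $m=(1+\eps)n$.

\begin{center}
\fbox{
\begin{tabular}{l}
{\bf The DormantBidders Instance:}\\
\hline
{\em Hidden choice:}\\
Let $V$ be a set of $m$ bidders.\\
Choose a uniformly random set $A\subseteq V$ of $n$ {\em active} bidders.\\
Call the other $\eps n$ bidders {\em dormant}.\\
\hline
{\em The distribution $\mathcal D_A$ of each of the $m$ keywords:}\\
For $2\le k\le K$, with probability $a_k/(1+\eps)$, the keyword is
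  {\em narrow} of {\em width} $k$:\\
\hspace{.2in} Draw $k$ bidders from $A$, independently and uniformly.\\
\hspace{.2in} The keyword is adjacent to the bidders drawn.\\
With probability $c/(1+\eps)$, the keyword is {\em broad}:\\
\hspace{.2in} The keyword is adjacent to all of $V$.
\end{tabular}
}
\end{center}

The probabilities sum to one because $G(1)+c=1+\eps$.  We let the
algorithm know everything about this construction except $A$, and we
show it the full list of draws for each narrow keyword.  Any two of
the distributions $\mathcal D_A$ differ only by a renaming of the
bidders.  In particular, $\E(\OPT)$ does not depend on $A$.

The offline solution repeatedly matches a narrow keyword to a bidder
whom no other remaining narrow keyword wants.  This disposes of almost
all narrow keywords, and the broad keywords take the bidders who are
left.

\begin{lemma}\label{lem:opt}
  For every $A$, we have $\E(\OPT)=m-o(m)$.
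\end{lemma}
\begin{proof}
  See Appendix~\ref{app:opt}.
\end{proof}

\section{Online Algorithms}\label{sec:online}

We now bound the performance of an arbitrary online algorithm on this
instance.  In Section~\ref{sec:learning}, we limit its chance of
giving a broad keyword to a dormant bidder.  In
Section~\ref{sec:potential}, we convert that limit into a bound on the
size of its matching.

Fix a constant $\delta\in[0,1]$ and a deterministic algorithm that has
$s=\lfloor\delta m\rfloor$ samples.  The case $\delta=0$ is the usual
model.  In this section, probabilities are over both $A$ and the draws
from $\mathcal D_A$.  Let $H_t$ denote the {\em history} consisting of
the samples and the first $t$ keywords.

\subsection{Finding the Dormant Bidders}\label{sec:learning}

Define
\[
  \pi(\tau)=\frac{\eps}{\eps+e^{-\lambda\tau}} .
\]
Without samples, this is roughly the fraction of dormant bidders among
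those whom no narrow keyword has drawn by time $\tau m$.  The
following lemma says that the algorithm cannot do better than to guess
among them.

\begin{lemma}\label{lem:learning}
  Let $0\le t<m$ and $\tau=t/m$.  Given that keyword $t+1$ is broad,
  the probability that it is matched to a dormant bidder is at most
  $e^{\lambda\delta}\pi(\tau)+o(1)$.
\end{lemma}
\begin{proof}
  Let $S_t$ be the set of bidders drawn by the narrow keywords and
  narrow samples in $H_t$, and let $Y_t=(n-|S_t|)/n$.  The probability
  of a given history under $\mathcal D_A$ is a product with one factor
  $a_kn^{-k}/(1+\eps)$ for each narrow entry of width $k$ and one
  factor $c/(1+\eps)$ for each broad entry, provided that
  $A\supseteq S_t$.  It is zero otherwise.  Hence, given $H_t$, the
  set $A$ is uniform among the $n$-element sets containing $S_t$.  No
  bidder in $S_t$ is dormant, and each other bidder is dormant with
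  conditional probability
  \[
    \frac{\eps n}{m-|S_t|}=\frac{\eps}{\eps+Y_t}.
  \]
  The event that keyword $t+1$ is broad is independent of $(A,H_t)$,
  and the algorithm's response to it is a function of $H_t$.  So the
  probability in the statement is at most $\E(\eps/(\eps+Y_t))$.

  To estimate this expectation, fix $A$.  One keyword draws a given
  active bidder with probability at most
  \[
    \sum_{k=2}^K\frac{a_k}{1+\eps}\cdot\frac kn
    =\frac{G'(1)}{m}\le\frac{\lambda}{m}.
  \]
  Therefore
  $\E(Y_t)\ge(1-\lambda/m)^{t+s}\ge e^{-\lambda(\tau+\delta)}-o(1)$.
  The variable $Y_t$ is a function of $t+s\le2m$ independent entries,
  and changing one of them changes it by at most $K/n$.  By the
  Efron--Stein inequality, its variance is at most $2mK^2/n^2=o(1)$.
  Since $y\mapsto\eps/(\eps+y)$ is decreasing and $(1/\eps)$-Lipschitz
  for $y\ge0$, we conclude that
  \[
    \E\left(\frac{\eps}{\eps+Y_t}\right)
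    \le\frac{\eps}{\eps+e^{-\lambda(\tau+\delta)}}+o(1)
    \le e^{\lambda\delta}\pi(\tau)+o(1). \qedhere
  \]
\end{proof}

\subsection{A Potential Function}\label{sec:potential}

Matching a dormant bidder blocks no narrow keyword, so we give such a
match full credit.  Matching an active bidder at time $\tau m$ will
receive only the credit
\[
  w(\tau)=\exp\left(e^\tau-\tau+1-e\right).
\]
Writing $\rho(\tau)=e^\tau-1$, we have $w'=\rho w$ and
$w''=(\rho^2+e^\tau)w$.  Thus $w$ is positive, increasing and convex
on $[0,1]$, with $w(0)=e^{2-e}$ and $w(1)=1$.

We need one inequality about $G$.  It says that the cutoff at width
$K$ costs almost nothing.

\begin{lemma}\label{lem:tangent}
  For all $\rho\in[0,e-1]$ and $x\in[0,1]$,
  \[
    \rho x-G(x)\le\rho-1+e^{-\rho}+10^{-6}.
  \]
\end{lemma}
\begin{proof}
  We have $(5/6)^{50}<1.1\cdot10^{-4}$, so
  \[
    G'(5/6)\ge\ln6-\frac{6\,(5/6)^{50}}{50}>1.79>e-1 .
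  \]
  Hence $\rho x-G(x)$ is decreasing on $[5/6,1]$, and we may assume
  that $x\le5/6$.  Let
  $G_\infty(x)=\sum_{k\ge2}a_kx^k=x+(1-x)\ln(1-x)$.  For $x\le 5/6$,
  \[
    G_\infty(x)-G(x)\le\frac{6\,(5/6)^{51}}{50\cdot51}<10^{-6}.
  \]
  Finally, $\rho x-G_\infty(x)$ is concave with derivative
  $\rho+\ln(1-x)$.  It is largest at $x=1-e^{-\rho}$, where it equals
  $\rho-1+e^{-\rho}$.
\end{proof}

Our bound involves two integrals,
\[
  W=\int_0^1w(\tau)\,d\tau
  \qquad\text{and}\qquad
  J=\int_0^1\bigl(1-w(\tau)\bigr)\,\pi(\tau)\,d\tau .
\]
The first is the average credit for a broad keyword that goes to an
active bidder.  The second bounds the extra credit that the algorithm
earns by finding dormant bidders.

\begin{lemma}\label{lem:alg}
  Every deterministic online algorithm with $\lfloor\delta m\rfloor$
  samples satisfies
  \[
    \frac{\E(\ALG)}{m}\le
    \frac{\gamma+\eps W+c\,e^{\lambda\delta}J+10^{-6}}{1+\eps}+o(1).
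  \]
\end{lemma}
\begin{proof}
  Let $X_t$ and $Z_t$ be the numbers of active and dormant bidders
  matched after $t$ keywords, and define
  \[
    \Phi_t=w(t/m)\,X_t+Z_t .
  \]
  Then $\Phi_0=0$ and $\Phi_m=\ALG$.

  Fix $t<m$, and put $\tau=t/m$ and $x=X_t/n$.  Below, $w$, $\rho$ and
  $\pi$ are evaluated at $\tau$.  Since $w'=\rho w$ and $w''$ is
  bounded,
  \begin{equation}\label{eq:step}
    \Phi_{t+1}-\Phi_t
    =\frac{w\rho x}{1+\eps}+C+O(1/m),
    \qquad\text{where}\quad
    C=w\,(X_{t+1}-X_t)+(Z_{t+1}-Z_t).
  \end{equation}
  We bound the contributions of narrow and broad keywords to $\E(C)$
  separately.

  Condition on $A$ and $H_t$, which together determine $x$.  If
  keyword $t+1$ is narrow of width $k$, then with probability $x^k$
  all of its draws are already matched, and $C=0$.  Otherwise
  $C\le w$, because its neighbors are all active.  So narrow keywords
  contribute at most
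  \[
    \E\left(\sum_{k=2}^K\frac{a_k}{1+\eps}\,w\,(1-x^k)\right)
    =\frac{w}{1+\eps}\left(1-\frac1K-\E\bigl(G(x)\bigr)\right).
  \]
  If keyword $t+1$ is broad, then $C=1$ when it is matched to a
  dormant bidder, and $C\le w$ otherwise.  By
  Lemma~\ref{lem:learning}, broad keywords contribute at most
  \[
    \frac{c}{1+\eps}\left(w+(1-w)\,e^{\lambda\delta}\pi\right)+o(1).
  \]

  Substitute these two bounds into~(\ref{eq:step}), and recall that
  $1-1/K+c=1+\eps$.  Using Lemma~\ref{lem:tangent} and $w\le1$, we get
  \begin{align*}
    (1+\eps)\,\E(\Phi_{t+1}-\Phi_t)
    &\le w\,\E\bigl(\rho x-G(x)\bigr)+(1+\eps)w
        +c\,e^{\lambda\delta}(1-w)\pi+o(1)\\
    &\le w\rho+we^{-\rho}+\eps w
        +c\,e^{\lambda\delta}(1-w)\pi+10^{-6}+o(1).
  \end{align*}
  Averaging over $t=0,\ldots,m-1$ gives $(1+\eps)\E(\ALG)/m$ on the
  left and a Riemann sum of a continuous function on the right.  It
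  remains to integrate the first two terms.  We have $w\rho=w'$ and
  $we^{-\rho}=e^{2-e-\tau}$, so
  \[
    \int_0^1\left(w\rho+we^{-\rho}\right)d\tau
    =\left(1-e^{2-e}\right)+\left(e^{2-e}-e^{1-e}\right)=\gamma .
    \qedhere
  \]
\end{proof}

\section{Separating the Models}\label{sec:separation}

In this section, we combine the offline and online bounds.  The only
missing ingredient is an estimate of the two integrals.

\begin{lemma}\label{lem:numbers}
  $W\le0.6221$ and $J\le0.1089$.
\end{lemma}
\begin{proof}
  See Appendix~\ref{app:numbers}.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $m$ be a sufficiently large multiple of $21$.  For every
  randomized online algorithm, there is a set $A$ such that, on $m$
  keywords drawn independently from $\mathcal D_A$,
  \[
    \E(\ALG)<0.8185\;\E(\OPT).
  \]
  If the algorithm has $\lfloor m/25\rfloor$ samples, the same
  statement holds with $0.82$ in place of $0.8185$.
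\end{theorem}
\begin{proof}
  Take $n=20m/21$.  As in Yao's principle~\cite{Yao77}, we view a
  randomized algorithm as a distribution over deterministic ones.  The
  bound of Lemma~\ref{lem:alg} then holds for it on average over $A$,
  and hence for some fixed $A$.  By Lemma~\ref{lem:opt}, we have
  $\E(\OPT)=m-o(m)$ for this $A$.  Since $\gamma<0.82063$,
  Lemma~\ref{lem:numbers} gives
  \[
    \frac{\E(\ALG)}{\E(\OPT)}
    \le\frac{0.82063+0.031105+0.007623\,e^{\lambda\delta}+10^{-6}}{1.05}
    +o(1).
  \]
  For $\delta=0$, the fraction is less than $0.81844$.  For
  $\delta=1/25$, we have $e^{\lambda\delta}=e^{0.1792}<1.2$, and the
  fraction is less than $0.8199$.
\end{proof}

\begin{corollary}\label{cor:separation}
  No online algorithm is $0.8185$-competitive in the unknown i.i.d.\
  model or in the random-order model.  For every sufficiently large
  multiple $m$ of $21$, the optimal ratio on $m$ keywords in each of
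  these models is smaller than that in the known i.i.d.\ model by more
  than $0.002$.
\end{corollary}
\begin{proof}
  The first claim follows from Theorem~\ref{thm:main} and
  Lemma~\ref{lem:reduction}.  The second follows from
  Theorem~\ref{thm:known}, since $\gamma-0.8185>0.0021$.
\end{proof}

\section{Conclusion}

We have shown that the optimal guarantee for online bipartite matching
with i.i.d.\ keywords depends on whether the distribution is known.
The ratio $1-e^{1-e}$, which is attainable with a forecast, is not
attainable without one, and it is not attainable under random-order
arrivals.

We have not determined the optimal ratio in either of the two harder
models.  Both lie between $0.696$ and $0.8185$, and we do not claim
that our instance is extremal.  It also remains open whether the
random-order model is strictly harder than the unknown i.i.d.\ model.
A third question is how many samples can replace a forecast.  We have
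shown that $m/25$ are too few, but our construction does not rule out
that $Cm$ suffice for some constant $C$.

\appendix

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

In this appendix, we construct a nearly perfect matching offline.  Fix
$A$, and consider the graph formed by the active bidders and the
narrow keywords.  We remove keywords from it in rounds.  Call a bidder
{\em private} in a round if exactly one of the keywords remaining at
the start of that round is adjacent to it.  In each round, every
remaining keyword that has a private neighbor is matched to one such
neighbor and removed.  No bidder is used twice, since a private bidder
has no remaining keyword after its round.

Suppose that $L_r$ narrow keywords remain after $r$ rounds.  The
number of keywords equals the number of bidders, so there are enough
unmatched bidders for all of the broad keywords.  Therefore
\begin{equation}\label{eq:opt}
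  \OPT\ge m-L_r .
\end{equation}
We bound $\E(L_r)$ for fixed $r$, and then let $r$ grow.

Condition on a given keyword being narrow, and explore the graph from
it breadth-first to distance $2r$.  When the search reaches a bidder,
each unexplored keyword has width $k$ and draws that bidder with
probability
\[
  (1+o(1))\,\frac{a_k}{1+\eps}\cdot\frac kn=\frac{1+o(1)}{(k-1)m},
\]
independently of the other unexplored keywords.  The numbers of such
keywords, for $2\le k\le K$, thus converge to independent Poisson
variables with means $1/(k-1)$.  The expected size of the explored
region is bounded in terms of $K$ and $r$, so the probability that any
bidder is drawn twice by its keywords is $o(1)$.  It follows that the
explored region is within total variation distance $o(1)$ of the first
$2r$ levels of the following random tree.  The root is a keyword with
as many child bidders as its width.  Independently for each bidder and
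each $1\le j\le K-1$, the bidder has a Poisson number, with mean
$1/j$, of child keywords that have $j$ child bidders each.

In this tree, call every keyword {\em $0$-stable}.  For $i\ge1$, call
a keyword {\em $i$-stable} if each of its child bidders has an
$(i-1)$-stable child.  We claim that when the explored region is a
tree, every keyword at depth at most $2(r-i)$ that remains after $i$
rounds is $i$-stable.  This is clear for $i=0$.  For $i\ge1$, none of
the keyword's child bidders was private in round $i$.  Each of them
therefore has a child keyword that remained after $i-1$ rounds, and
that child is $(i-1)$-stable by induction.

Let $q_0=1$, and for $i\ge1$ let $q_i$ be the probability that a
bidder in the tree has an $(i-1)$-stable child.  A keyword with $j$
child bidders is $i$-stable with probability $q_i^{\,j}$.  By Poisson
thinning,
\[
  q_{i+1}=1-\exp\left(-\sum_{j=1}^{K-1}\frac{q_i^{\,j}}{j}\right)
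  =1-e^{-G'(q_i)} .
\]
For $0<q<1$ we have $G'(q)<-\ln(1-q)$, and $G'(1)$ is finite.  Hence
the continuous map $q\mapsto1-e^{-G'(q)}$ is nonnegative and lies
strictly below $q$ on $(0,1]$.  The sequence $q_i$ therefore decreases
to the only fixed point of this map, which is $0$.

The root is $r$-stable with probability at most $q_r$, so
$\E(L_r)\le(q_r+o(1))\,m$.  By~(\ref{eq:opt}), we have
$\liminf_{m\to\infty}\E(\OPT)/m\ge1-q_r$ for every $r$.  Letting
$r\to\infty$ and using $\OPT\le m$ proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:numbers}}\label{app:numbers}

In this appendix, we bound each integral by a finite sum, using only
monotonicity and convexity.  The values of $w$, rounded to four
decimal places, are as follows.

\begin{center}
\small
\begin{tabular}{c|ccccccccccc}
$\tau$ & 0 & .1 & .2 & .3 & .4 & .5 & .6 & .7 & .8 & .9 & 1\\
\hline
$w(\tau)$ & .4876 & .4901 & .4981 & .5125 & .5345 & .5658 & .6089
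  & .6673 & .7462 & .8533 & 1
\end{tabular}
\end{center}

Since $w$ is convex, the trapezoidal rule overestimates its integral.
The rule gives $0.62205$ on the tabulated values, and rounding
contributes an error of at most $0.00005$.  Hence $W\le0.6221$.

To bound $J$, divide $[0,1]$ into five intervals of equal length.  Let
$I$ be one of them, with midpoint $\tau_I$.  On $I$, the function
$\pi$ is increasing, while $1-w$ is decreasing and concave.
Chebyshev's integral inequality and then Jensen's inequality give
\[
  \int_I(1-w)\,\pi
  \le\left(\frac1{|I|}\int_I(1-w)\right)\int_I\pi
  \le\bigl(1-w(\tau_I)\bigr)\int_I\pi .
\]
An antiderivative of $\pi$ is
$\lambda^{-1}\ln(1+\eps e^{\lambda\tau})$.  At
$\tau=0,\,0.2,\,\ldots,\,1$, the values of
$\ln(1+\eps e^{\lambda\tau})$, rounded to five decimal places, are
\[
  0.04879,\quad 0.11555,\quad 0.26242,\quad 0.55107,\quad
  1.02993,\quad 1.68857 .
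\]
Allowing for rounding, we obtain the following upper bounds.

\begin{center}
\small
\begin{tabular}{c|ccccc}
$I$ & $[0,.2]$ & $[.2,.4]$ & $[.4,.6]$ & $[.6,.8]$ & $[.8,1]$\\
\hline
$1-w(\tau_I)$ & .5100 & .4876 & .4343 & .3328 & .1468\\
$\int_I\pi$   & .0150 & .0328 & .0645 & .1069 & .1471
\end{tabular}
\end{center}

The five products sum to less than $0.10883$, so $J\le0.1089$. \qed

\end{document}
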